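# The Cauchy mean value equation without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all solutions of $\varphi(\frac{x+y}2)(f(x)-f(y))=F(x)-F(y)$ on an open interval, and more generally on an open convex set of any dimension, with no assumption on the three functions. This removes the continuity hypothesis from a theorem of Kiss and Páles and settles the problem they posed. We also solve the four-function equation of Sahoo and Riedel whenever its two coefficients have no common zero on some set of positive measure.

## 1. Introduction

We study the equations

$$\varphi\Big(\frac{x+y}2\Big)\big(f(x)-f(y)\big)=F(x)-F(y),\tag{1}$$

$$\varphi\Big(\frac{x+y}2\Big)\big(f(x)-f(y)\big)=\psi\Big(\frac{x+y}2\Big)\big(F(x)-F(y)\big)\tag{2}$$

for real-valued unknown functions.

### Previous results

Haruki [4] and Aczél [1] solved (1) for $f(x)=x$ without regularity assumptions. Sahoo and Riedel [13, Section 2.7] asked for all solutions of (2) on $\mathbb R$. Balogh, Ibrogimov and Mityagin [2] answered this when $f,F$ are three times differentiable and one of $\varphi,\psi$ has no zeros. They also treated the case $(\varphi,\psi)=(F',f')$, in which Łukasik [11] reduced the hypothesis to differentiability.

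The best previous result on (1), as the recent account in [7] also records, is the following.

**Theorem (Kiss and Páles [6]).** *Let $I$ be an open interval and let $\varphi$ be continuous. Then (1) holds on $I$ exactly in the following cases.*

- **(K1)** *$f$ and $F$ are constant.*
- **(K2)** *$F=Af+\mu$ with constants $A,\mu$, and there is a nonempty relatively closed interval $K\subseteq I$ such that $f$ is constant on each side of $K$ and $\varphi=A$ on $\frac12(I+K)$.*
- **(K3)** *$f'$ and $F'$ are linearly independent solutions of $Y''=cY$ for some real $c$, the function $f'$ has no zeros, and $\varphi=F'/f'$.*

They asked whether continuity can be omitted. The special case $F=0$, in a Pexider form, was later treated by Kiss [5] when the zero set of $\varphi$ is closed, and by Tóth [14] when $\varphi$ is measurable or a derivative. Tóth also gave irregular solutions in that case.

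### New results

Throughout, $X$ is a real vector space and $\Omega\subseteq X$ is nonempty, convex and *algebraically open*: if $x\in\Omega$ and $h\in X$, then $x+rh\in\Omega$ for all small $|r|$. Open intervals are the main example. The set of centres of symmetry of $g:\Omega\to\mathbb R$ is

$$\operatorname{Sym}g=\{s\in\Omega:\ g(s+t)=g(s-t)\text{ whenever }s\pm t\in\Omega\}.$$

Consider three choices of a group $G$ and a function $E:G\to\mathbb R$.

| type | $G$ | $E(\xi)$ | $E'(\xi)$ | $E''(\xi)$ |
|---|---|---|---|---|
| parabolic | $\mathbb R$ | $\xi^2/2$ | $\xi$ | $1$ |
| hyperbolic | $\mathbb R$ | $\cosh\xi$ | $\sinh\xi$ | $\cosh\xi$ |
| elliptic | $\mathbb R/2\pi\mathbb Z$ | $-\cos\xi$ | $\sin\xi$ | $\cos\xi$ |

We call $(f,F)$ a **conic pair** if, for one of these choices,

$$f=(AE+BE')\circ a+\lambda,\qquad F=(CE+DE')\circ a+\mu\qquad\text{on }\Omega,$$

where $a:X\to G$ is additive and not identically zero, and the real constants satisfy $AD\ne BC$. We then put

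$$\dot f=(AE'+BE'')\circ a,\qquad \dot F=(CE'+DE'')\circ a .$$

These two functions have no common zero, since $E'$ and $E''$ have none.

**Theorem 1.** *Arbitrary functions $\varphi,f,F:\Omega\to\mathbb R$ satisfy (1) if and only if one of the following holds.*

- **(i)** *$f$ and $F$ are constant, and $\varphi$ is arbitrary.*
- **(ii)** *$f$ is any nonconstant function, $F=Af+\mu$ with constants $A,\mu$, and $\varphi$ equals $A$ outside $\operatorname{Sym}f$ and is arbitrary on $\operatorname{Sym}f$.*
- **(iii)** *$(f,F)$ is a conic pair, $\dot f$ has no zeros in $\Omega$, and $\varphi=\dot F/\dot f$.*

Every pair $(f,F)$ satisfies (2) with $\varphi=\psi=0$, so some nonvanishing condition is needed there. On the whole space a weak one suffices.

**Theorem 2.** *Let $\varphi,\psi,f,F:\Omega\to\mathbb R$ be arbitrary, and let $S=\{s:(\varphi(s),\psi(s))\neq(0,0)\}$. Assume either that $S=\Omega$, or that $\Omega=X=\mathbb R^n$ and $S$ contains a measurable set of positive measure or a nonmeagre set with the Baire property. Then (2) holds if and only if one of the following holds.*

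- **(i)** *$f$ and $F$ are constant.*
- **(ii)** *$f=Bg+\lambda$ and $F=Ag+\mu$ for a nonconstant function $g$ and constants with $(A,B)\ne(0,0)$, and $B\varphi=A\psi$ outside $\operatorname{Sym}g$.*
- **(iii)** *$(f,F)$ is a conic pair and $(\varphi,\psi)=(\rho\dot F,\rho\dot f)$ for some $\rho:\Omega\to\mathbb R$.*

On an interval we also describe the set $\operatorname{Sym}f$ that occurs in (ii). Call $g:\mathbb R\to\mathbb R$ **microperiodic** if its group of periods $H$ is dense. Constants are included. The set $\operatorname{Sym}g$ is empty or a coset of $\frac12H$, because $s\in\operatorname{Sym}g$ gives $g(2s'-x)=g(x+2s-2s')$. For a nonempty interval $J\subseteq I$, let $J_-$ and $J_+$ be the parts of $I\setminus J$ to the left and right of $J$.

**Theorem 3.** *Let $I$ be an open interval and let $f:I\to\mathbb R$ be arbitrary. If $f$ is the restriction of a microperiodic function $g$, then $\operatorname{Sym}f=I\cap\operatorname{Sym}g$.*

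*Otherwise there are a nonempty relatively closed interval $K\subseteq I$ and microperiodic functions $g_\pm$ such that $f=g_\pm$ on $K_\pm$ and, with $M=\frac12(I+K)$,*

$$\operatorname{Sym}f=(M_-\cap\operatorname{Sym}g_-)\ \cup\ Z\ \cup\ (M_+\cap\operatorname{Sym}g_+),$$

*where $Z\subseteq M$ has no accumulation point in $M$.*

Finally, very little regularity brings back the classical solutions.

**Theorem 4.** *Let $(\varphi,f,F)$ solve (1) on an open interval.*

- **(a)** *In case (iii) of Theorem 1, suppose that one of $\varphi,f,F$ is continuous at a point or measurable on a set of positive measure. Then (K3) holds.*
- **(b)** *If $\varphi$ is measurable, then one of (K1)–(K3) holds, with $\varphi=A$ in (K2) understood almost everywhere. If $\varphi$ is a derivative, then one of (K1)–(K3) holds as stated.*

The part of (b) concerning case (ii) also follows from [14].

### Examples and scope

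For any discontinuous additive $a:\mathbb R\to\mathbb R$, the triple $(\varphi,f,F)=(2a,a,a^2)$ solves (1) and is not in the list (K1)–(K3).

Circle-valued additive maps are also needed. Let $b:\mathbb R\to\mathbb Q$ be additive with $b(1)=1$. Let $\pi_3:\mathbb Q/\mathbb Z\to\mathbb Z[1/3]/\mathbb Z$ be the projection onto the 3-primary component, and put $a(x)=2\pi\cdot\pi_3(b(x)+\mathbb Z)$. All values of $a$ have odd order, so $\cos a$ has no zeros and $(\tan a,\sin a,-\cos a)$ solves (1). This $a$ has no real-valued additive lift, since $\mathbb Z[1/3]$ has no nonzero divisible subgroup.

In Theorem 2 it is not enough that $S$ have positive outer measure and be nonmeagre. The set $\ker b$ has both properties, because countably many of its translates cover $\mathbb R$. The pair $(f,F)=(b^2,b^6)$ satisfies (2) for all $\varphi,\psi$ vanishing outside $\ker b$. Its range is an infinite subset of an irreducible cubic, so it lies on no line or conic. We do not classify the solutions of (2) for sets $S$ outside the hypotheses of Theorem 2. Theorem 1 has no such restriction.

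### Method

We regard $P=(f,F)$ as a map into the plane whose chord directions depend only on $x+y$. For regular solutions, Lovas, Páles and Zakaria [10] observed the connection with conics.

We use three classical ideas: the group law on a conic, the recurrence for affinely regular polygons (see [8]), and Steiner's generation of a conic by two pencils of lines. Related rigidity results for finite 3-nets appear in [3]. In our setting $P$ need not be injective and its values need not be in general position.

## 2. Maps with parallel chords

For $U,V\in\mathbb R^2$, write $[U,V]$ for their determinant, and $U\parallel V$ if $[U,V]=0$.

**Proposition 5.** *Suppose that $P:\Omega\to\mathbb R^2$ satisfies*

$$P(x)-P(y)\parallel P(z)-P(w)\qquad\text{whenever }x+y=z+w.\tag{3}$$

*Then $P(\Omega)$ lies on a line, or $P$ is a conic pair.*

### 2.1. The collinear case

**Lemma 6.** *Assume (3), and assume that $P(m-h),P(m),P(m+h)$ are collinear whenever $m\pm h\in\Omega$. Then $P(\Omega)$ lies on a line.*

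*Proof.* Suppose that $P(x),P(y),P(z)$ are not collinear and that $y\pm(x-z)\in\Omega$. Put $w=y+x-z$. If $P(w)\ne P(z)$, the lines $P(x)P(y)$ and $P(z)P(w)$ are parallel by (3), and both contain $P(\frac{x+y}2)$. They therefore coincide, which is impossible.

Thus $P(y+x-z)=P(z)$. Exchanging $x$ and $z$ gives $P(y+z-x)=P(x)$. This contradicts the hypothesis at $m=y$, $h=x-z$.

Consequently, if $P(x)\neq P(z)$ and $y\pm(x-z)\in\Omega$, then $P(y)$ lies on the line $P(x)P(z)$.

We may assume that $P(x_0)\ne P(x_0+h)$ for some $x_0,x_0+h\in\Omega$. Given $y_1,y_2,y_3\in\Omega$, choose $n$ with $y_i\pm h/n\in\Omega$ for each $i$. Two consecutive points $x,z$ of the progression $x_0+jh/n$, $0\le j\le n$, have different images. All three points $P(y_i)$ then lie on the line $P(x)P(z)$. So any three values of $P$ are collinear. ∎

### 2.2. Conics and progressions

We parametrize the parabola, hyperbola and circle bijectively by multiplicative groups $\Gamma$.

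| $\Gamma$ | $\gamma(u)$ | direction of the chord $\gamma(u)\gamma(v)$ |
|---|---|---|
| $(0,\infty)$ | $(\log u,\log^2u)$ | slope $\log(uv)$ |
| $\mathbb R\setminus\{0\}$ | $(u,1/u)$ | slope $-1/(uv)$ |
| unit circle | $u\in\mathbb C=\mathbb R^2$ | vectors $\zeta$ with $\zeta/\bar\zeta=-uv$ |

A *parametrized conic* is one of these three models followed by an invertible affine map. We again denote it by $\gamma$ and put $\mathcal C=\gamma(\Gamma)$. For $U,V\in\mathcal C$, let $\delta(U,V)$ be the direction of the chord $UV$, or of the tangent if $U=V$. The following facts are affine invariant.

- **(C1)** $\delta(\gamma(u),\gamma(v))=\delta(\gamma(u'),\gamma(v'))$ if and only if $uv=u'v'$. This is read from the table, whose formulas also give the tangents.
- **(C2)** For $q\in\Gamma$ there is an invertible affine map $T_q$ with $T_q\gamma(u)=\gamma(qu)$. Its linear part is not scalar if $q^2\ne1$. In the models, the linear part is a shear, $\operatorname{diag}(q,1/q)$, or a rotation.
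- **(C3)** No three distinct points of $\mathcal C$ are collinear. A nonzero polynomial of degree at most two that vanishes at five distinct points of $\mathcal C$ has zero set exactly $\mathcal C$. These are cases of Bézout's theorem.

**Lemma 7.** *Let $N$ be a positive multiple of $12$. Suppose that $P_{-N},\dots,P_{N+1}\in\mathbb R^2$ satisfy $P_i-P_j\parallel P_k-P_l$ whenever $i+j=k+l$, and that $P_{-N},P_0,P_N$ are not collinear. Then there are a parametrized conic $\gamma$ and $q\in\Gamma$ such that $P_n=\gamma(q^n)$ for all these indices, and $1,q,q^2,q^3,q^4$ are distinct.*

*Proof.* Choose a shortest noncollinear block $P_i,\dots,P_j$ with $-N\le i<j\le N$. Suppose that $j-i\ge3$. Deleting either end leaves a collinear block, so all the interior terms equal a single point $O$, and $P_i,O,P_j$ are not collinear. But

$$P_{j+1}-P_i\parallel P_j-P_{i+1}=P_j-O,$$

$$P_{j+1}-O=P_{j+1}-P_{i+1}\parallel P_j-P_{i+2}=P_j-O.$$

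Subtraction gives $O-P_i\parallel P_j-O$, a contradiction. Hence some three consecutive terms are not collinear.

Put $d_n=P_{n+1}-P_n$. For $-N<n<N$, the relation $P_{n+2}-P_{n-1}\parallel d_n$ says that

$$[d_{n-1}+d_{n+1},d_n]=0.$$

So all the determinants $[d_n,d_{n+1}]$ have the same value $\omega$, and $\omega\ne0$ by the first paragraph. In particular $d_n\neq0$, and $d_{n-1}+d_{n+1}=c_nd_n$ for some real $c_n$.

For $-N<n<N-1$, the relation $P_{n+3}-P_{n-1}\parallel P_{n+2}-P_n$ now gives

$$0=[c_nd_n+c_{n+1}d_{n+1},\,d_n+d_{n+1}]=(c_n-c_{n+1})\omega .$$

Thus there is a single constant $c$ with

$$d_{n-1}+d_{n+1}=c\,d_n\qquad(-N<n<N).\tag{4}$$

If $c=-2$, the vectors $P_{n+2}-P_n=d_n+d_{n+1}$ all agree up to sign. The terms of even index are then collinear, contrary to the hypothesis. So $c\ne-2$.

If $c=2$, take the model parabola and $q=2$. If $|c|>2$ take the model hyperbola, and if $|c|<2$ the model circle, in both cases with $q+q^{-1}=c$. In each case the differences of the model sequence $\gamma(q^n)$ satisfy (4). Its terms of index $-1,0,1$ are distinct, hence not collinear. Compose $\gamma$ with the invertible affine map that sends them to $P_{-1},P_0,P_1$. Then (4) gives $P_n=\gamma(q^n)$ for all indices.

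Finally, $P_N\neq P_0$ gives $q^N\ne1$. Since $12\mid N$, we get $q^j\ne1$ for $j=1,2,3,4$. ∎

### 2.3. Proof of Proposition 5

By Lemma 6 we may assume that $P(x_0-h),P(x_0),P(x_0+h)$ are not collinear for some $x_0$ and $h$. Fix a positive multiple $N_0$ of $12$ with $x_0+(1+1/N_0)h\in\Omega$.

For every positive multiple $N$ of $N_0$, Lemma 7 gives a parametrized conic $\gamma_N$ and an element $q_N$ with

$$P(x_0+nh/N)=\gamma_N(q_N^n)\qquad(-N\le n\le N+1).$$

All these conics contain the five distinct points $P(x_0+jh/N_0)$, $0\le j\le4$. By (C3) they are the same set $\mathcal C$.

**Step 1: every value of $P$ lies on $\mathcal C$.** Fix $N$, and write $t=h/N$, $\gamma=\gamma_N$, $q=q_N$. We claim that if $y,y+t\in\Omega$, then

$$P(y)=\gamma(v)\quad\text{and}\quad P(y+t)=\gamma(qv)\quad\text{for some }v\in\Gamma.\tag{5}$$

Consider the polynomial

$$Q(U)=[P(y+t)-U,\ P(y)-T_qU],\qquad U\in\mathbb R^2 .$$

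Its quadratic part is $[U,LU]$, where $L$ is the linear part of $T_q$. Since $L$ is not scalar, $Q$ is not the zero polynomial.

We have $(y+t)+(x_0+nt)=y+(x_0+(n+1)t)$, so (3) gives $Q(\gamma(q^n))=0$ for $0\le n\le4$. By (C3), the zero set of $Q$ is $\mathcal C$.

Both $P(y+t)$ and $T_q^{-1}P(y)$ are zeros of $Q$. Hence $P(y+t)=\gamma(v')$ and $P(y)=\gamma(v)$ for some $v,v'$. Choose $u\in\Gamma$ with $u\ne v'$ and $qu\ne v$. The equation $Q(\gamma(u))=0$ says that two chords with distinct endpoints are parallel. By (C1), $v'u=vqu$, which proves (5).

For a given $y\in\Omega$ we can take $N$ so large that $y+h/N\in\Omega$. Thus $P(\Omega)\subseteq\mathcal C$.

**Step 2: coincident endpoints.** Let $x+y=z+w$, with all four points in $\Omega$. Choose $N$ so large that $x+t$, $y-t$, $z+t$, $w-t$ belong to $\Omega$, where $t=h/N$. By (5) and (C1),

$$\delta(P(x),P(y))=\delta(P(x+t),P(y-t)).$$

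Since $q_N^2\ne1$, at least one of these two pairs consists of distinct points. The same holds with $z,w$ in place of $x,y$. Applying (3) to the pairs with distinct points gives

$$\delta(P(x),P(y))=\delta(P(z),P(w)).$$

This statement does not depend on the parametrization of $\mathcal C$. Now fix $\gamma=\gamma_{N_0}$ and put $p=\gamma^{-1}\circ P$. Then $p(x_0)=1$, and (C1) gives

$$p(x)p(y)=p(z)p(w)\qquad\text{whenever }x+y=z+w.$$

**Step 3: extension to a homomorphism.** The function $\theta(s)=p(x_0+s)$ satisfies $\theta(s+s')=\theta(s)\theta(s')$ whenever $s,s',s+s'\in\Omega-x_0$. For $s\in X$, put

$$\chi(s)=\theta(s/n)^n,$$

where $n$ is any positive integer with $s/n\in\Omega-x_0$. By convexity, $\theta(s/n)=\theta(s/(nm))^m$ for all positive integers $m$. So $\chi$ is well defined, and it extends $\theta$. Using one large $n$ for $s$, $s'$ and $s+s'$ shows that $\chi:X\to\Gamma$ is a homomorphism. We have

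$$P(x)=\gamma(\chi(x-x_0))=T_{\chi(-x_0)}\gamma(\chi(x)).$$

For the parabola and hyperbola, $\chi(x)=\chi(x/2)^2>0$, so $\chi=e^a$ with $a:X\to\mathbb R$ additive. For the circle, $\chi=e^{ia}$ with $a:X\to\mathbb R/2\pi\mathbb Z$ additive. In all cases $a\ne0$, since $P$ is not constant.

Thus $P$ is an invertible affine image of $(a,a^2)$, $(e^a,e^{-a})$ or $(\cos a,\sin a)$. It is therefore a conic pair. ∎

## 3. From a large set of centres to all centres

Call $S\subseteq\mathbb R^n$ *large* if there is $r>0$ such that every set of at most twelve points of norm less than $r$ has a translate inside $S$. Then $S-S$ is a neighbourhood of $0$. A proper subgroup of $\mathbb R^n$ contains no neighbourhood of $0$, so a large set lies in no coset of a proper subgroup.

The subsets of $\mathbb R^n$ allowed in Theorem 2 are large:

- If $Y\subseteq S$ has finite positive measure, then $|Y\setminus(Y-t)|<|Y|/12$ for all small $t$. So any twelve small translates of $Y$ have a common point.
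- If $U\setminus S$ is meagre for a nonempty open set $U$, then any twelve sufficiently small translates of $S$ have a common point by Baire's theorem.

For $P:\mathbb R^n\to\mathbb R^2$, put

$$O_m(t)=P(m+t)-P(m-t).$$

Call $m$ *good* if $\ell O_m\equiv0$ for some nonzero linear functional $\ell$ on $\mathbb R^2$. Condition (3) says exactly that every point is good.

**Proposition 8.** *If the set $S$ of good points is large, then every point is good.*

*Proof.* We may assume that the range of $P$ lies on no line. Then, for each $\ell\ne0$, the group $H_\ell$ of periods of $\ell P$ is a proper subgroup of $\mathbb R^n$.

Put $\Sigma=2S$. For $\sigma\in\Sigma$ choose $\ell_\sigma\neq0$ with

$$\ell_\sigma P(x+\sigma)=\ell_\sigma P(-x)\qquad(x\in\mathbb R^n).\tag{6}$$

If $\ell_\sigma$ and $\ell_{\sigma'}$ are both proportional to $\ell$, then $\sigma-\sigma'\in H_\ell$. Since $\Sigma$ is large, the $\ell_\sigma$ are not all proportional.

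Let $\tau_h$ be the operator of translation by $h$, and put $\Delta_h=\tau_h+\tau_{-h}-2$. Call a function *Jensen* if every $\Delta_h$ annihilates it. A Jensen function with values in a real vector space is a constant plus an additive function.

**Step 1: a parallelogram identity.** Suppose that

$$(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(\sigma,\ \sigma+h,\ \sigma+k,\ \sigma+h+k)\in\Sigma^4 .$$

Regard $\ell_i=\ell_{\sigma_i}$ as a row vector, and write $[ij]=\det(\ell_i,\ell_j)$. We claim that

$$[12][34]\,\Delta_kP=[13][24]\,\Delta_hP.\tag{7}$$

By (6), the $4\times4$ matrix of operators with rows $(\tau_{\sigma_i}\ell_i,\ \ell_i)$ annihilates the column of functions $x\mapsto(P(x),-P(-x))$. Its entries commute, so multiplication by the adjugate shows that its determinant annihilates $P$. Laplace expansion along the first two columns gives this determinant as

$$\tau_{2\sigma+h+k}\Big([12][34]\,(\tau_k+\tau_{-k})-[13][24]\,(\tau_h+\tau_{-h})+2[14][23]\Big).$$

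The Plücker identity $[14][23]=[13][24]-[12][34]$ now gives (7).

**Step 2: all second differences are proportional.** Choose $\varepsilon>0$ such that every set of at most twelve points of norm less than $3\varepsilon$ has a translate in $\Sigma$. Fix $h$ with $|h|<\varepsilon/2$ that is not a period of $P$, and put $R=\Delta_hP$.

Let $\mathcal B$ be the set of $\sigma\in\Sigma\cap(\Sigma-h)$ for which $\ell_\sigma$ and $\ell_{\sigma+h}$ are proportional. For such $\sigma$ we have $h\in H_{\ell_\sigma}$. Since $h$ is not a period of $P$, all $\ell_\sigma$ with $\sigma\in\mathcal B$ are proportional. Hence $\mathcal B$ lies in one coset of a proper subgroup $H$. Choose $t$ with $|t|<\varepsilon$ and $2t\notin H$. Then $-t,0,t$ are distinct modulo $H$.

Given $|k|<\varepsilon$, there is $\sigma_0$ with

$$\sigma_0+\{-t,0,t\}+\{0,h,k,h+k\}\subseteq\Sigma .$$

Of the three points $\sigma_0-t,\sigma_0,\sigma_0+t$, at most one lies in $\mathcal B$ and at most one lies in $\mathcal B-k$. Taking a remaining one as $\sigma$ makes $[12][34]\ne0$ in (7). So there is a real number $c(k)$ with

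$$\Delta_kP=c(k)R.\tag{8}$$

We take $c(h)=1$.

The identity $\Delta_{2k}=\Delta_k^2+4\Delta_k$, applied with $k=h$, gives $\Delta_hR=\kappa R$, where $\kappa=c(2h)-4$. Whenever (8) holds for some $k$, it follows that

$$\Delta_kR=\Delta_h\Delta_kP=\kappa c(k)R,\qquad \Delta_{2k}P=c(k)\big(\kappa c(k)+4\big)R .$$

By repeated doubling, (8) holds for every $k\in\mathbb R^n$ with a suitable $c(k)$, and so does $\Delta_kR=\kappa c(k)R$.

Therefore $V=R-\kappa P$ is Jensen. By (6), $\ell_\sigma V$ is symmetric about $\sigma/2$, and a Jensen function with a centre of symmetry is constant. Two of the $\ell_\sigma$ are independent, so $V$ is constant. Thus

$$\Delta_kP=c(k)(\kappa P+V)\qquad(k\in\mathbb R^n).\tag{9}$$

**Step 3: the case $\kappa\ne0$.** Fix $m$. Choose $\ell\ne0$ with $\ell O_m(h/2)=0$, and put $w=\ell O_m$. The function $w$ is odd, and (9) gives

$$w(t+k)+w(t-k)=\big(2+\kappa c(k)\big)w(t)\qquad(t,k\in\mathbb R^n).$$

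Taking $t=h/2$ gives $w(k+h/2)=w(k-h/2)$, so $h$ is a period of $w$. Taking $k=h$ then gives $2w=(2+\kappa)w$. Hence $w=0$, and $m$ is good.

**Step 4: the case $\kappa=0$.** Choose independent functionals $\ell,\ell'$ with $\ell V=0$. By (9), $\ell P$ is Jensen, and it is not constant. So $\ell O_m=\beta$ for all $m$, where $\beta$ is one fixed nonzero additive function. Hence $m$ is good if and only if $\ell'O_m\in\mathbb R\beta$.

Each $\Delta_kP$ is constant by (9), so $O_{m+k}+O_{m-k}=2O_m$. Thus

$$m\longmapsto \ell'O_m+\mathbb R\beta$$

is a Jensen map into the space of real functions modulo $\mathbb R\beta$. Its zero set is the nonempty set $S$, which is therefore a coset of a subgroup. Since $S$ is large, $S=\mathbb R^n$. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Put $P=(f,F)$. Equation (2) says that

$$P(m+t)-P(m-t)\parallel(\psi(m),\varphi(m))\qquad(m\pm t\in\Omega).$$

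This implies (3), directly if $S=\Omega$ and by Proposition 8 otherwise. By Proposition 5, $P$ is constant, or nonconstant with range on a line, or a conic pair. It remains to find exactly which $\varphi,\psi$ work for each of these three kinds of $P$.

If $P$ is constant, all $\varphi,\psi$ work.

If $P$ is nonconstant with range on a line, write $P=(Bg+\lambda,Ag+\mu)$ as in (ii). Then (2) reads

$$\big(B\varphi(m)-A\psi(m)\big)\big(g(m+t)-g(m-t)\big)=0.$$

This holds if and only if $B\varphi=A\psi$ outside $\operatorname{Sym}g$.

If $P$ is a conic pair, the addition formulas give, for all three types,

$$P(m+t)-P(m-t)=2E'(a(t))\,\big(\dot f(m),\dot F(m)\big).$$

For each $m$ the scalar factor is nonzero for some admissible $t$. Indeed, choose $h$ with $a(h)\ne0$, and take $t=h/(2j)$ with $j$ a positive integer so large that $m\pm t\in\Omega$. If $E'(a(t))=0$, then $2a(t)=0$ in $G$, and hence $a(h)=0$, a contradiction.

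So (2) holds if and only if, for every $m$, the vector $(\psi(m),\varphi(m))$ is a multiple of the nonzero vector $(\dot f(m),\dot F(m))$. ∎

*Proof of Theorem 1.* Apply Theorem 2 with $\psi=1$, so that $S=\Omega$. If $f$ is constant, (1) makes $F$ constant. Hence in case (ii) we have $B\ne0$ and may take $g=f$ and $B=1$. In case (iii), the condition $(\varphi,1)=(\rho\dot F,\rho\dot f)$ means that $\dot f$ has no zeros and $\varphi=\dot F/\dot f$. ∎

## 5. Centres of symmetry on an interval

An *end interval* of $I$ is an open subinterval of the form $(\inf I,r)$ or $(r,\sup I)$, possibly empty. For $s\in I$, the set $W_s=I\cap(2s-I)$ is an end interval containing $s$. For $K\subseteq I$,

$$W_s\cap K\neq\emptyset\iff s\in\tfrac12(I+K).\tag{10}$$

We say that $f$ is *microperiodic on* $J$ if $f|_J$ is the restriction of a microperiodic function.

**Lemma 9.** *Two microperiodic functions that agree on a nonempty open interval are equal.*

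*Proof.* Let $g_1=g_2$ on $J$, and let $p$ be a period of $g_1$ with $0<p<|J|$. The function $g_2(\cdot+p)-g_2$ has a dense group of periods and vanishes on the nonempty open interval $J\cap(J-p)$. It therefore vanishes everywhere. So $p$ is a period of both functions, and $g_1=g_2$. ∎

In particular, if $f$ is microperiodic on each member of a nested family of open intervals, then it is microperiodic on their union.

**Lemma 10.** *If $s\in I$ is an accumulation point of $\operatorname{Sym}f$, then $f$ is microperiodic on $W_s$.*

*Proof.* It suffices to treat a nonempty bounded open interval $J$ with closure in $W_s$. Take $s'<s''$ in $\operatorname{Sym}f$ so close to $s$ that $J\subseteq W_{s'}\cap W_{s''}$, and put $p=2(s''-s')$. If $x,x+p\in J$, then

$$f(x+p)=f(2s''-x-p)=f(2s'-x)=f(x).$$

So $f|_J$ has arbitrarily small positive periods.

Fix one such period $p<|J|/2$, and let $g$ be the $p$-periodic extension of $f|_J$ to $\mathbb R$. If $p'<|J|/2$ is another, the $p$-periodic function $g(\cdot+p')-g$ vanishes on $J\cap(J-p')$. This interval has length greater than $p$, so $p'$ is a period of $g$. Hence $g$ is microperiodic. ∎

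*Proof of Theorem 3.* Suppose that $f=g$ on $W_s$, with $g$ microperiodic. Lemma 9, applied to $g$ and $g(2s-\cdot)$, gives

$$s\in\operatorname{Sym}f\iff s\in\operatorname{Sym}g.\tag{11}$$

This proves the first assertion.

Now suppose that $f$ is not microperiodic on $I$. Take the maximal left and right end intervals on which $f$ is microperiodic, with extensions $g_-$ and $g_+$. (Use the zero function for an empty interval.) Neither interval equals $I$, and they are disjoint by Lemma 9. So the complement $K$ of their union is a nonempty relatively closed interval, and the two end intervals are $K_-$ and $K_+$.

If $s\in M_\pm$, then $W_s\subseteq K_\pm$ by (10), and (11) applies with $g_\pm$.

If $s\in M$, then $W_s$ meets $K$. By maximality, $f$ is not microperiodic on $W_s$, so $s$ is not an accumulation point of $\operatorname{Sym}f$ by Lemma 10. Take $Z=M\cap\operatorname{Sym}f$. ∎

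## 6. Proof of Theorem 4

We use two classical facts (see [9]). The graph of a discontinuous additive function $\mathbb R\to\mathbb R$ is dense in the plane. If $Y,Y'\subseteq\mathbb R$ are measurable sets of positive measure, then $Y'-Y$ contains an open interval (Steinhaus).

**Lemma 11.** *Let $G$ be $\mathbb R$ or $\mathbb R/2\pi\mathbb Z$, and let $a:\mathbb R\to G$ be additive and discontinuous. Then $a(Y)$ is dense in $G$ for every measurable set $Y$ of positive measure.*

*Proof.* First, the graph of $a$ is dense in $\mathbb R\times G$. Only the circle needs proof. The limits of convergent sequences $a(t_j)$ with $t_j\to0$ form a closed subgroup $L$ of $G$. It is nontrivial, by discontinuity and compactness. It is divisible, as one sees by taking a convergent subsequence of $a(t_j/k)$ for a positive integer $k$. Proper closed subgroups of the circle are finite, so $L=G$. The closure of the graph is thus a subgroup that contains $\{0\}\times G$ and projects onto $\mathbb R$. It is therefore $\mathbb R\times G$.

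Let $\xi\in G$, and let $U$ be an open neighbourhood of $0$ in $G$. Choose a countable set $T\subseteq a^{-1}(U)$ that is dense in $\mathbb R$. The complement $Y'$ of $Y+T$ is null, since otherwise $Y'-Y$ would meet $T$ by Steinhaus's theorem.

The set $a^{-1}(\xi+U)$ is not null, because $a(\mathbb R)$ is dense and so countably many translates of this set cover $\mathbb R$. Hence it meets $Y+T$. It follows that $a(Y)$ meets $\xi+U-U$, and $\xi$ and $U$ were arbitrary. ∎

*Proof of (a).* The function assumed to be regular has the form $w\circ a$, where $w$ is one of

$$AE+BE'+\lambda,\qquad CE+DE'+\mu,\qquad \frac{CE'+DE''}{AE'+BE''}.$$

Since $AD\ne BC$, the function $w$ is nonconstant. It is continuous on $G$ except for finitely many poles.

Suppose that $a$ is discontinuous. By Lemma 11 there is $\eta>0$ such that $w\circ a$ has oscillation at least $\eta$ on every measurable subset of $I$ of positive measure. But either regularity assumption gives such a subset on which the oscillation is less than $\eta$.

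So $a$ is continuous. Thus $a(x)=kx$ (modulo $2\pi$ in the elliptic case) with $k\neq0$. Then $f'=k\dot f$ and $F'=k\dot F$, and (K3) follows. ∎

*Proof of (b).* By Theorem 1 and (a), only case (ii) remains. Let $K$ be the complement in $I$ of the maximal left and right end intervals on which $f$ is constant. As $f$ is nonconstant, $K$ is a nonempty relatively closed interval. By (10), $f$ is nonconstant on $W_s$ for every $s\in M=\frac12(I+K)$.

The measurable set $Y=\{s\in M:\varphi(s)\ne A\}$ is contained in $\operatorname{Sym}f$. Suppose that it has positive measure, and take a density point $s\in Y$. By Lemma 10, $f=g$ on $W_s$ for a microperiodic $g$.

For $s'\in Y\cap W_s$, the functions $g$ and $g(2s'-\cdot)$ agree near $s'$, so $s'\in\operatorname{Sym}g$ by Lemma 9. Twice the difference of any two such points is a period of $g$. By Steinhaus's theorem the period group of $g$ contains an interval, so $g$ is constant. This is a contradiction, and hence $\varphi=A$ almost everywhere on $M$.

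Finally, let $\varphi$ be a derivative. Then it is measurable, so the above applies and $\varphi$ is locally integrable on $M$. An everywhere differentiable function with locally integrable derivative is an indefinite integral of that derivative [12, Theorem 7.21]. A primitive of $\varphi$ is therefore affine with slope $A$ on $M$. Hence $\varphi=A$ throughout $M$, which gives (K2). ∎
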